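\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[Index bounds for the width]{Index bounds for the width of embedded circles and submanifolds}
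\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the min-max width of a smoothly embedded circle in a complete Riemannian manifold is always realised either by a free boundary minimising geodesic with $\ind\leq 1\leq \ind+\nul$, or by a stable pair of simultaneously stationary minimising geodesics. This answers a question of Ambrozio, Montezuma and Santos, without any assumption on convexity, dimension or stable geodesics. More generally, every positive $k$-parameter width of the distance between two points of a closed submanifold is realised by a stationary system of at most $k+1$ minimising geodesics, of index at most $k$. Both bounds are sharp for every $k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The width of a circle}
The thinnest strip containing a smooth convex plane curve determines a chord that is perpendicular to the curve at both ends. This chord is a mountain pass for the distance between two points of the curve. Ambrozio, Montezuma and Santos \cite{AMS} turned this observation into a definition of width for any smoothly embedded circle $\Gamma$ in a complete Riemannian manifold $(M,g)$.

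Orient $\Gamma$ and record each arc by its initial point and its length. The arcs then form an annulus $\cA=\Gamma\times[0,L(\Gamma)]$, whose boundary circles $\cA_-$ and $\cA_+$ consist of the arcs of length $0$ and $L(\Gamma)$. A \textit{sweepout} is a path in $\cA$ from $\cA_-$ to $\cA_+$. Writing $p_t$, $q_t$ for the extremities of its arcs, the \textit{width} of $\Gamma$ is
\[
\cS(\Gamma)=\inf_{\text{sweepouts}}\ \max_{t} d(p_t,q_t).
\]

Theorem A of \cite{AMS} says that $\cS(\Gamma)$ is a positive critical value of the distance, in a sense modelled on that of Grove and Shiohama \cite{GS}. A critical pair may be joined by many minimising geodesics. Theorem B of \cite{AMS} describes them when $\Gamma$ bounds a totally convex disc $\Omega$ in a surface and
\[
(\star)\qquad \textit{$\Omega$ contains no stable free boundary geodesic.}
\]
Section 1.11 of that paper asks whether every totally convex disc contains either a free boundary minimising geodesic of index at most one or two simultaneously stationary minimising geodesics. It also calls for an extension of the theory to compact submanifolds. We answer the question and provide such an extension.

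\subsection{Stationary systems and their index}
Let $N\subset M$ be a closed, smoothly embedded submanifold of dimension $m\geq1$. We take $M$ connected and allow $N=M$. Let $\cP$ be the space of subsets of $N$ with one or two elements, let $\Delta\subset\cP$ be the set of singletons, and put $\cD(\{p,q\})=d(p,q)$. The manifold $\cP\setminus\Delta$ has tangent spaces $T_pN\times T_qN$, and we give it the product metric.

Let $\gamma:[0,a]\to M$ be a unit speed minimising geodesic from $p\in N$ to $q\in N$, with $p\neq q$. For a piecewise smooth field $Y$ along $\gamma$ with boundary value $v=(v_1,v_2)\in T_pN\times T_qN$, the first and second variations of length are
\begin{align*}
\nu_\gamma(v)&=\langle\gamma'(a),v_2\rangle-\langle\gamma'(0),v_1\rangle,\\
Q_\gamma(Y)&=\int_0^a\big(|\nabla_{\gamma'}Y^\perp|^2-\langle R(Y,\gamma')\gamma',Y\rangle\big)\\
&\qquad+\langle \mathrm{II}(v_2,v_2),\gamma'(a)\rangle-\langle \mathrm{II}(v_1,v_1),\gamma'(0)\rangle .
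\end{align*}
Here $Y^\perp$ is the part of $Y$ normal to $\gamma$, $\mathrm{II}$ is the second fundamental form of $N$, and the extremities move along geodesics of $N$. The geodesic is \textit{free boundary} if $\nu_\gamma=0$. In that case $\ind(\gamma)$ and $\nul(\gamma)$ denote the index and nullity of $Q_\gamma$ on normal fields, and $\gamma$ is \textit{stable} if $\ind(\gamma)=0$.

\begin{defi}\label{defsystem}
A stationary system consists of distinct minimising geodesics $\gamma_0,\dots,\gamma_r$ from $p$ to $q$ and positive weights $\lambda_i$, with sum one, such that $\sum\lambda_i\nu_{\gamma_i}=0$. Its index is the least codimension of a subspace $V\subset T_pN\times T_qN$ such that
\[
\nu_{\gamma_0}(v)=\dots=\nu_{\gamma_r}(v)=0\qquad\text{and}\qquad\sum\lambda_iQ_{\gamma_i}(Y_i)\geq0
\]
whenever $v\in V$ and all the fields $Y_i$ have boundary value $v$.
\end{defi}

As in \cite{AMS,MR}, the geodesics of a stationary system are called \textit{simultaneously stationary}. By the separating hyperplane theorem, a pair of distinct points is \textit{critical} in the sense of those papers exactly when it bounds a stationary system.

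A system with $r=0$ is a free boundary geodesic $\gamma$, and $\ind(\gamma)$ is at most the index of the system. A system with $r=1$ and $\nu_{\gamma_0}\neq0$ has index at least one. We call it a \textit{stable pair} if its index equals one, that is, if the weighted second variation is non-negative whenever the two first variations vanish.

\subsection{The geodesics realising the width}
Our first theorem holds for every circle.

\begin{thmA}
Let $\Gamma$ be a smoothly embedded circle in a complete Riemannian manifold. There are $p,q\in\Gamma$ with $d(p,q)=\cS(\Gamma)$ such that every free boundary minimising geodesic joining them has index at most one, and at least one of the following holds.
\begin{itemize}
\item[$i)$] A free boundary minimising geodesic $\gamma$ joining $p$ and $q$ satisfies
\[
\ind(\gamma)\leq1\leq\ind(\gamma)+\nul(\gamma).
\]
\item[$ii)$] The points $p$ and $q$ are joined by a stable pair of simultaneously stationary minimising geodesics. Moreover, the covectors $\nu_\gamma$ of all minimising geodesics from $p$ to $q$ lie on one line.
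\end{itemize}
\end{thmA}

In particular, the question of \cite{AMS} has an affirmative answer. Neither alternative can be omitted, and the index in $i)$ can be forced to be zero or to be one (Example \ref{examcircles}).

\subsection{The case of discs}
Let $\Omega$ be a totally convex disc with smooth boundary in a complete surface, so that every geodesic with extremities in $\Omega$ lies in $\Omega$. Consider the following property of a critical pair $\{p,q\}\subset\partial\Omega$, in which the superscript $T$ denotes projection onto $T\partial\Omega$.
\begin{itemize}
\item[$(\dagger)$] \textit{Every free boundary minimising geodesic from $p$ to $q$ has index at most one. Any two minimising geodesics $\gamma_1$, $\gamma_2$ from $p$ to $q$, neither of them free boundary, such that}
\[
\langle\gamma_1'(0)^T,\gamma_2'(0)^T\rangle\leq0\quad\textit{and}\quad\langle\gamma_1'(a)^T,\gamma_2'(a)^T\rangle\leq0,
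\]
\textit{are simultaneously stationary.}
\end{itemize}
Theorem B of \cite{AMS} can be phrased as follows: under $(\star)$, the width is the least positive critical value, and every critical pair at this level satisfies $(\dagger)$. We determine what remains true without $(\star)$.

\begin{thmB}
Let $\Omega$ be a totally convex disc with smooth boundary in a complete Riemannian surface.
\begin{itemize}
\item[$a)$] The pair in Theorem A, for $\Gamma=\partial\Omega$, can be chosen to satisfy $(\dagger)$.
\item[$b)$] The width $\cS(\partial\Omega)$ is the least positive critical value of $\cD$ if and only if no stable free boundary minimising geodesic is shorter than $\cS(\partial\Omega)$. In that case every critical pair at distance $\cS(\partial\Omega)$ satisfies $(\dagger)$.
\end{itemize}
\end{thmB}

\subsection{The widths of a submanifold}
A \textit{$k$-parameter class} is a non-empty collection $\Pi$ of continuous maps $\Phi:\Sigma\to\cP$, each defined on a finite simplicial complex of dimension at most $k$. We require $\Pi$ to be closed under those homotopies in which the track of each point of $\Sigma$ either is constant or avoids $\Delta$. Its width is
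\[
\cS(\Pi)=\inf_{\Phi\in\Pi}\ \max\,\cD\circ\Phi .
\]

\begin{thmC}
Let $N^m$ be a closed submanifold of a complete Riemannian manifold, and let $\Pi$ be a $k$-parameter class with $1\leq k\leq 2m$ and $\cS(\Pi)>0$. Then there is a stationary system of at most $k+1$ minimising geodesics of length $\cS(\Pi)$ whose index is at most $k$.
\end{thmC}

Both bounds are attained for every $k$ (Example \ref{examtori}). One might hope for a lower bound $k\leq\ind+\nul$ as well, by analogy with Theorem A and with smooth functions. This is false already for $k=2$ and $m=1$ (Example \ref{examlower}).

Montezuma and Ribeiro \cite{MR} studied the two-parameter width $W_d(N)$ of an embedded two-sphere $N$. It is defined by the maps $S^2\to\cP$ that lift to $N\times N$ and are homotopic to $y\mapsto\{y,y_0\}$. They proved that $W_d(N)$ is positive and is realised by at most five simultaneously stationary geodesics \cite[Theorem 1.7]{MR}. They lowered five to three, and obtained an index estimate, when $N=M$ and there is no stable closed geodesic \cite[Theorems 1.8 and 1.10]{MR}. Theorem C gives the bound three in general.

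\begin{cor}\label{corspheres}
For every embedded two-sphere $N$, the width $W_d(N)$ is realised by at most three simultaneously stationary minimising geodesics. If $N=M$, it is realised either by three such geodesics, or by two that form a closed geodesic of Morse index at most one.
\end{cor}

\subsection{Counting critical pairs}
For connected $N$, Section \ref{sectionnumber} constructs canonical $k$-parameter classes $\Pi_k$, $m\leq k\leq 2m$. Theorem C applies to each of the widths $\cS_k(N)=\cS(\Pi_k)$, because of the following result.

\begin{thmD}
Let $N^m$ be a closed connected submanifold of a complete Riemannian manifold. Then
\[
0<\cS_m(N)\leq\cS_{m+1}(N)\leq\dots\leq\cS_{2m}(N)=\diam(N),
\]
where the diameter is measured in $M$. If two of these widths are equal, there are infinitely many critical pairs at that level. In particular, $N$ has at least $m+1$ critical pairs of distinct points.
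\end{thmD}

For $m=1$ this is the count in Theorem E of \cite{AMS}. It is sharp for all $m$, since the critical pairs of an ellipsoid in $\R^{m+1}$ with distinct axes are the ends of its axes. In Euclidean space critical pairs are double normals, which were counted by Kuiper \cite{Kui} for convex bodies and by Takens and White \cite{TW} for generic submanifolds.

\subsection{Methods and related work}
The index estimates in \cite{AMS,MR} come from optimal sweepouts through a given critical pair, and stable geodesics obstruct the construction of such sweepouts. We instead write $\cD$ as the minimum of a smooth family of functions and replace the minimum by a Laplace integral. The Hessian of the resulting smooth function contains a large negative variance term. This term is what bounds the number of geodesics by the number of parameters.

Several ingredients are known. Index bounds through Morse approximation go back to Lazer and Solimini \cite{LS}. Non-degenerate critical points of minima of smooth functions were studied by Gershkovich and Rubinstein \cite{GR}, and the use of Sard's theorem in Section \ref{sectionminmax} follows Barbet, Dambrine, Daniilidis and Rifford \cite{BDDR}. Locating a critical point on a set that meets all sweepouts is an idea of Ghoussoub and Preiss \cite{GP}. Lemma \ref{lemessential} is modelled on their work and on that of Hofer \cite{Hof} and Pucci and Serrin \cite{PS}. For inequalities involving the widths of circles and spheres, see \cite{AMM,MR2}.

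\subsection{Plan for the paper}
Section \ref{sectionbasic} contains the finite-dimensional reduction. In Section \ref{sectionminmax} we prove a localised form of Theorem C, on which Theorems A and D rest. Theorems A, B and D are proved in Sections \ref{sectioncircles}, \ref{sectiondiscs} and \ref{sectionnumber}. The examples are collected in Section \ref{sectionexamples}.

\section{Minimising geodesics and their midpoints}\label{sectionbasic}

For a function $F(x,z)$ on a Riemannian product, $\Hess F[v,\zeta]$ denotes the Hessian quadratic form evaluated on the vector $(v,\zeta)$. A \textit{minimiser at $x$} is a point $z$ where $F(x,\cdot)$ attains its minimum.

\begin{lemm}\label{lemmidpoint}
There are a closed Riemannian manifold $Z$ and a smooth function $F$ on $(\cP\setminus\Delta)\times Z$ such that $\cD(x)=\min_zF(x,z)$, and the minimisers at $x$ correspond bijectively to the minimising geodesics joining the two points of $x$. If $z$ corresponds to $\gamma$, then the following hold at $(x,z)$.
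\begin{itemize}
\item[$i)$] $d_xF=\nu_\gamma$.
\item[$ii)$] For each field $Y$ along $\gamma$ with boundary value $v$, there is $\zeta\in T_zZ$ with $\Hess F[v,\zeta]\leq Q_\gamma(Y)$.
\item[$iii)$] If $\gamma$ is free boundary and $\ind(\gamma)=\nul(\gamma)=0$, then $\Hess F$ is positive definite.
\end{itemize}
\end{lemm}

\begin{proof}
For $x=\{p,q\}$ and $z\in M$, put $\ell_1=d(p,z)$, $\ell_2=d(z,q)$ and
\[
H(x,z)=\big((\ell_1+\ell_2)^2+(\ell_1-\ell_2)^2\big)^{1/2}.
\]
Then $H\geq\cD(x)$, with equality exactly when $z$ is the midpoint of a minimising geodesic $\gamma$ from $p$ to $q$. The midpoint determines $\gamma$. It lies in neither the cut locus of $p$ nor that of $q$, so $H$ is smooth near $(x,z)$.

All midpoints lie in the interior of a compact smooth domain of $M$. Let $Z$ be a closed manifold containing this domain. Choose a smooth function $\chi:(\cP\setminus\Delta)\times Z\to[0,1]$, equal to one near the closed set $\{H=\cD\}$ and supported where $H$ is defined and smooth. Then $F=\chi H+(1-\chi)(1+\max\cD)$ has the required minimisers and agrees with $H$ near them.

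At a minimiser, $dF=d\ell_1+d\ell_2$, which gives $i)$. The second variation formula gives
\[
\Hess F[v,\zeta]=Q_\gamma(Y_{v,\zeta})+\frac1a\big((d\ell_1-d\ell_2)(v,\zeta)\big)^2,
\]
where $Y_{v,\zeta}$ is the broken Jacobi field with values $v_1$, $\zeta$, $v_2$ at $0$, $a/2$, $a$. The first term does not depend on $\langle\zeta,\gamma'\rangle$, and the second vanishes for exactly one value of $\langle\zeta,\gamma'\rangle$. This proves $iii)$. For $ii)$, choose $\zeta$ with that tangential part and with normal part $Y^\perp(a/2)$, and apply the index lemma to the two halves of $\gamma$, which have no conjugate points.
\end{proof}

\section{The min-max theorem}\label{sectionminmax}

We shall need to perturb $F$, so we work in a more general setting. Let $P$ be a compact metric space and let $X\subset P$ be an open subset that is a Riemannian manifold of dimension $n$. Let $Z$ be a closed Riemannian manifold. Fix $1\leq k\leq n$ and a $k$-parameter class $\Pi$ of maps into $P$, defined as before with $P\setminus X$ in place of $\Delta$. For continuous $h:P\to\R$, set
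\[
S(h)=\inf_{\Phi\in\Pi}\max h\circ\Phi,\qquad\text{so that}\qquad|S(h)-S(h')|\leq\max|h-h'|.
\]
A smooth function $F$ on $X\times Z$ is \textit{admissible} if $f=\min_zF(\cdot,z)$ extends continuously to $P$ and $f<S(f)$ on $P\setminus X$.

\begin{defi}
A $k$-system for $F$ at $x\in X$ is a probability measure $\mu$, supported on the minimisers at $x$, together with a subspace $V\subset T_xX$ of codimension $k$, such that
\begin{gather}
\int d_xF(x,z)\,d\mu(z)=0,\label{eqa}\\
\int\big(d_xF(x,z)(v)\big)^2d\mu(z)=0,\label{eqb}\\
\int\Hess F_{(x,z)}[v,W(z)]\,d\mu(z)\geq0\label{eqc}
\end{gather}
for all $v\in V$ and all smooth vector fields $W$ on $Z$. It is small if $\supp\mu$ has at most $k+1$ points.
\end{defi}

\begin{lemm}\label{lemclosed}
Suppose $F_j\to F$ in $C^2_{loc}$ and $x_j\to x$ in $X$. If $F_j$ has a small $k$-system at $x_j$ for each $j$, then $F$ has a small $k$-system at $x$.
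\end{lemm}

\begin{proof}
Along a subsequence, the measures converge weakly and the subspaces converge. Conditions \eqref{eqa}--\eqref{eqc} pass to the limit, and so does the identity $\int(F-f)\,d\mu=0$. A weak limit of measures with at most $k+1$ support points has at most $k+1$ support points.
\end{proof}

The next lemma is standard.

\begin{lemm}\label{lemmorse}
Let $h:P\to\R$ be continuous and $e=S(h)$. Suppose that, for some $\delta>0$, the set $\{h\geq e-\delta\}$ lies in an open subset of $X$ on which $h$ is a smooth Morse function. Then $h$ has a critical point of index at most $k$ at level $e$.
\end{lemm}

\begin{proof}
Suppose not. Choose $0<\eta<\delta/2$ so that $e$ is the only possible critical value in $[e-2\eta,e+\eta]$. Put
\[
R=h^{-1}[e-2\eta,e+\eta],\qquad R_-=h^{-1}[e-2\eta,e-\eta].
\]
Up to homotopy, $R$ is obtained from $R_-$ by attaching cells of dimension greater than $k$ \cite[\S3]{Mil}. Hence $(R,R_-)$ is $k$-connected.

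Take $\Phi:\Sigma\to P$ in $\Pi$ with $h\circ\Phi<e+\eta$. Let $\Sigma_1$ be the union of the closed simplices meeting $\{h\circ\Phi\geq e-\eta\}$, and $\Sigma_0$ the union of the others. After a fine subdivision, $\Phi$ maps $(\Sigma_1,\Sigma_0\cap\Sigma_1)$ into $(R,R_-)$. We can therefore deform $\Phi|_{\Sigma_1}$ within $R$ into $R_-$, keeping $\Phi|_{\Sigma_0}$ fixed. The result is a member of $\Pi$ on which $h\leq e-\eta$, a contradiction.
\end{proof}

In the rest of this section $F$ is admissible and $c=S(f)$. Fix $c'<c$ such that the compact set $K=\{f\geq c'\}$ lies in $X$. Fix also a smooth function $\theta:X\to[0,1]$ with compact support that equals one near $K$.

\begin{prop}\label{propmeasure}
There is a $k$-system for $F$ at some point of $\{f=c\}$.
\end{prop}

\begin{proof}
For $\beta>0$, define a smooth function on $X$ by
\[
f_\beta(x)=-\frac1\beta\log\int_Ze^{-\beta F(x,z)}\,dz .
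\]
Since $F$ is locally Lipschitz, $f_\beta\to f$ uniformly on compact sets as $\beta\to\infty$. Choose a Morse function $\hat f_\beta$ on $X$ within $1/\beta$ of $f_\beta$ in $C^2(\supp\theta)$. The functions $h_\beta=f+\theta(\hat f_\beta-f)$ converge uniformly to $f$ on $P$, and $h_\beta=\hat f_\beta$ near $K$. For large $\beta$, Lemma \ref{lemmorse} applies to $h_\beta$. It yields points $x_\beta\in K$ and subspaces $V_\beta\subset T_{x_\beta}X$ of codimension $k$ with
\begin{equation}\label{eqalmost}
f(x_\beta)\to c,\qquad|df_\beta(x_\beta)|\leq\beta^{-1},\qquad\Hess f_\beta|_{V_\beta}\geq-\beta^{-1}.
\end{equation}

Consider the probability measures
\[
d\mu_\beta=e^{-\beta(F(x_\beta,z)-f_\beta(x_\beta))}\,dz .
\]
Along a subsequence, $x_\beta\to x$, $V_\beta\to V$ and $\mu_\beta\to\mu$. We have $f(x)=c$. For each $\varepsilon>0$ the densities tend to zero uniformly on $\{F(x,\cdot)\geq c+\varepsilon\}$, so $\mu$ is supported on the minimisers at $x$. Since $df_\beta(x_\beta)=\int d_xF\,d\mu_\beta$, we obtain \eqref{eqa}.

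Let $v\in V$ and choose $v_\beta\in V_\beta$ converging to $v$. Let $W$ be a vector field on $Z$, with flow $\psi_t$ and Jacobian $J_t$. Changing variables by $\psi_t$ gives
\[
f_\beta(\exp(tv_\beta))=-\frac1\beta\log\int_Ze^{-\beta G_t}\,dz,\qquad G_t(z)=F(\exp(tv_\beta),\psi_t(z))-\frac{\log J_t(z)}\beta .
\]
Differentiating twice at $t=0$,
\begin{equation}\label{eqvariance}
\Hess f_\beta(v_\beta,v_\beta)=\int\ddot G_0\,d\mu_\beta-\beta\Var_{\mu_\beta}(\dot G_0),
\end{equation}
where
\[
\ddot G_0=\Hess F[v_\beta,W]+d_zF(\nabla_WW)+O(\beta^{-1}).
\]
The variance is non-negative, and $d_zF=0$ on $\supp\mu$. Thus \eqref{eqalmost} and \eqref{eqvariance} give \eqref{eqc} in the limit.

Finally, take $W=0$, so that $\dot G_0=d_xF(v_\beta)$. By \eqref{eqalmost} and \eqref{eqvariance}, both the mean and the variance of this function are $O(\beta^{-1})$. This gives \eqref{eqb}.
\end{proof}

By \eqref{eqb}, the covectors $d_xF(x,z)$ with $z\in\supp\mu$ span a space of dimension at most $k$. For a generic function, this forces the system to be small.

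\begin{lemm}\label{lemgeneric}
There are smooth functions $G_j\to0$ in $C^\infty_{loc}(X\times Z)$ such that each $F+G_j$ has the following property. If $z_1,\dots,z_{k+2}$ are distinct minimisers at a point $x$, then the differentials in the variable $x$ at the points $(x,z_i)$ span a space of dimension greater than $k$.
\end{lemm}

\begin{proof}
Embed $X\times Z$ in a Euclidean space, and let $\mathcal G$ be the space of polynomials of degree at most $2k+3$. Elements of $\mathcal G$ have arbitrary $1$-jets at any $k+2$ distinct points $y_i$, as one sees by multiplying $\prod_{l\neq i}|y-y_l|^2$ by affine functions of $y$.

For $\rho\leq k$, let $B_\rho$ be the set of $(G,x,z_1,\dots,z_{k+2})$, with $G\in\mathcal G$ and the $z_i$ distinct, such that at the points $(x,z_i)$:
\begin{itemize}
\item the differentials $d_z(F+G)$ vanish;
\item the values of $F+G$ are equal;
\item the differentials $d_x(F+G)$ span a space of dimension $\rho$.
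\end{itemize}
Because the jets can be prescribed freely, $B_\rho$ is a submanifold of codimension
\[
(k+2)\dim Z+(k+1)+(k+2-\rho)(n-\rho).
\]
The last two terms add up to at least $k+1+2(n-k)\geq n+1$. Hence $\dim B_\rho<\dim\mathcal G$, and the projection of $B_\rho$ to $\mathcal G$ has measure zero. Choose $G_j\to0$ outside these projections.
\end{proof}

\begin{thm}\label{thmlocal}
Let $F$ be admissible and $c=S(f)$. Let $C\subset\{f\geq c\}$ be a closed set that meets the image of every member of $\Pi$. Then $F$ has a small $k$-system at some point of $C\cap\{f=c\}$.
\end{thm}

\begin{proof}
We first find a small system at level $c$, without regard to $C$. Let $G_j$ be given by Lemma \ref{lemgeneric}. For large $j$, the function $F+\theta G_j$ is admissible, and Proposition \ref{propmeasure} gives it a $k$-system at a point $x_j$ with $f(x_j)\to c$. Eventually $x_j\in K$, so $\theta=1$ near $x_j$. By \eqref{eqb} and Lemma \ref{lemgeneric}, the system is small. Lemma \ref{lemclosed} now gives a small $k$-system for $F$ at level $c$. This conclusion holds for every admissible function.

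Next, suppose $F$ has a small $k$-system at a point $x$. By \eqref{eqa}, $f(x)$ is a critical value of the smooth function
\[
(x,z_0,\dots,z_k,\lambda)\mapsto\sum\lambda_iF(x,z_i)\quad\text{on}\quad X\times Z^{k+1}\times\Big\{\lambda\in\R^{k+1}:\sum\lambda_i=1\Big\}.
\]
By Sard's theorem, there are $\varepsilon_j\downarrow0$ such that $F$ has no small $k$-system at level $c+\varepsilon_j$.

Let $b:X\to[0,1]$ be smooth, compactly supported and equal to one on $C$. Since $C$ meets every member of $\Pi$, we have $S(f+\varepsilon_jb)=c+\varepsilon_j$. By the first paragraph, $F+\varepsilon_jb$ has a small $k$-system at a point $x_j$ with
\[
f(x_j)+\varepsilon_jb(x_j)=c+\varepsilon_j .
\]
The choice of $\varepsilon_j$ forces $x_j\in\supp b$. Lemma \ref{lemclosed} gives a small $k$-system for $F$ at a point of $\supp b\cap\{f=c\}$. Let $\supp b$ shrink to $C$ and apply Lemma \ref{lemclosed} once more.
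\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Theorem \ref{thmlocal} with $P=\cP$, $X=\cP\setminus\Delta$, the function $F$ of Lemma \ref{lemmidpoint}, and $C=\{\cD\geq\cS(\Pi)\}$. Write $\mu=\sum_{i=0}^r\lambda_i\delta_{z_i}$, with $r\leq k$ and $\lambda_i>0$, and let $\gamma_i$ correspond to $z_i$. By \eqref{eqa} and \eqref{eqb}, these geodesics form a stationary system and each $\nu_{\gamma_i}$ vanishes on $V$. The vectors $W(z_i)$ in \eqref{eqc} are arbitrary. Hence Lemma \ref{lemmidpoint} $ii)$ gives $\sum\lambda_iQ_{\gamma_i}(Y_i)\geq0$ for all fields with a common boundary value in $V$. The index is therefore at most $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corspheres}]
The map $N\times N\to\cP$ is a covering over $\cP\setminus\Delta$ and is injective over $\Delta$. Thus the homotopies allowed in a class preserve the existence of a lift, and the maps defining $W_d(N)$ form a two-parameter class. Theorem C gives a system of at most three geodesics, of index at most two.

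If $N=M$, no geodesic is free boundary. A system of two geodesics then has equal weights, and its union is a closed geodesic with index form $Q_{\gamma_0}+Q_{\gamma_1}$. Normal fields along it have boundary values in the hyperplane $\ker\nu_{\gamma_0}$, in which $V$ has codimension at most one. So the Morse index is at most one.
\end{proof}

\section{The width of an arbitrary circle}\label{sectioncircles}

We now take $P=\cA$, $X=\operatorname{int}\cA$, $k=1$, and let $\Pi$ be the class of sweepouts. The interior of $\cA$ is a double cover of $\cP\setminus\Delta$, so the function of Lemma \ref{lemmidpoint} lifts to an admissible function with $S(f)=\cS(\Gamma)$.

Until the proof of Theorem A, we let $F$ be any admissible function, and $c=S(f)$. Let $U$ be the component of $\{f<c\}$ containing $\cA_-$. It is open and path connected. It misses $\cA_+$ by the definition of $c$, and $f=c$ on $\partial U$. Define the compact set
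\[
E=\partial U\cap\overline{\{f\leq c\}\setminus\overline U}.
\]
A point of $\partial U$ lies outside $E$ exactly when it has a neighbourhood $O$ with $O\cap\{f\leq c\}\subset\overline U$.

\begin{lemm}\label{lemessential}
No point of $E$ is a strict local maximum of $f$, and $F$ has a small $1$-system at some point of $E$.
\end{lemm}

\begin{proof}
Let $x\in\partial U$ be a strict local maximum. A small punctured disc about $x$ is connected, lies in $\{f<c\}$ and meets $U$. It therefore lies in $U$, and $x\notin E$.

Let $B$ be the set of points of $\partial U$ at which $F$ has a small $1$-system. It is compact, by Lemma \ref{lemclosed}. Suppose $B\cap E=\emptyset$. Then there is an open set $O\supset B$ with $\overline O\subset X$ and $\overline O\cap\{f\leq c\}\subset\overline U$. Every sweepout meets $C=\partial(U\cup O)$. A point of $C$ at which $f\leq c$ lies in $\overline U\setminus U=\partial U$. In particular $f\geq c$ on $C$, and Theorem \ref{thmlocal} gives a point of $C\cap B$. This is impossible, because $B\subset O$ and $C\cap O=\emptyset$.
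\end{proof}

\begin{lemm}\label{lemsector}
Let $x\in E$, let $(s,t)$ be coordinates centred at $x$, and let $K=\{\kappa_1t<s<\kappa_2t\}$ with $\kappa_1<\kappa_2$. Suppose that $f<c$ at all points near $x$ outside $K\cup\{x\}$. Then:
\begin{itemize}
\item[$i)$] There are $y_j=(s_j,t_j)\in K$ converging to $x$ such that $f(y_j)\leq c$ and $f(\cdot,t_j)$ has a local minimum at $s_j$.
\item[$ii)$] Some minimiser $z$ at $x$ satisfies $d_xF(x,z)=0$.
\end{itemize}
\end{lemm}

\begin{proof}
Suppose $i)$ fails. Then a small box $R=\{|t|<\delta,\ |s|<\kappa\delta\}$, with $\kappa>\max|\kappa_i|$, contains no point of the kind described. The connected set $R\setminus(K\cup\{x\})$ lies in one component $U'$ of $\{f<c\}$.

Let $y\in K\cap R$ with $f(y)\leq c$. Consider the two horizontal segments from $y$ to $\partial K$, with $y$ removed. If each contained a point with $f\geq f(y)$, then the minimum of $f$ between those two points would be attained in the interior, contrary to the choice of $R$. So $f<f(y)$ on one of the segments. It follows that $y\in\overline{U'}$, and that $y\in U'$ if $f(y)<c$. Since $U$ meets $R$, we get $U'=U$ and $R\cap\{f\leq c\}\subset\overline U$. This contradicts $x\in E$.

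For $ii)$, let $z_j$ be a minimiser at $y_j$. The function $F(\cdot,z_j)$ lies above $f$ and touches it at $y_j$, so $\partial_sF(y_j,z_j)=0$. Along a subsequence, $z_j$ converges to a minimiser $z$ at $x$ with $\partial_sF(x,z)=0$. Put $\alpha=\partial_tF(x,z)$, and note that $t>0$ and $s=O(t)$ on $K$.

If $\alpha<0$, then $f\leq F(\cdot,z)<c$ on $K$ near $x$. This makes $x$ a strict local maximum, contrary to Lemma \ref{lemessential}. If $\alpha>0$, then for large $j$
\[
c=f(x)\leq F(x,z_j)=f(y_j)-\alpha t_j+o(t_j)<c,
\]
which is absurd. Hence $\alpha=0$.
\end{proof}

\begin{cor}\label{corindependent}
Let $x\in E$. If two minimisers at $x$ have linearly independent differentials $d_xF$, then some minimiser at $x$ has $d_xF=0$.
\end{cor}

\begin{proof}
Call the differentials $\nu_1$ and $\nu_2$, and choose coordinates with $ds=\nu_1-\nu_2$ and $dt=\nu_1+\nu_2$ at $x$. Then $f\leq c+(t-|s|)/2+O(s^2+t^2)$, so Lemma \ref{lemsector} applies with $K=\{|s|<2t\}$.
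\end{proof}

\begin{proof}[Proof of Theorem A]
Let $F$ be the lift of the function of Lemma \ref{lemmidpoint}, so that $c=\cS(\Gamma)$. We shall find the required pair in $E$.

Let $\gamma$ be a free boundary minimising geodesic bounded by $x\in E$, and suppose $Q_\gamma$ is negative definite on a plane of normal fields. Since $\gamma$ is minimising, no non-zero field in this plane vanishes at both ends. The plane therefore generates a two-parameter variation whose extremities fill a neighbourhood of $x$, and whose curves other than $\gamma$ are shorter than $\gamma$. Thus $x$ is a strict local maximum of $f$, contrary to Lemma \ref{lemessential}. We conclude that $\ind(\gamma)\leq1$ for all such $\gamma$.

If one of these geodesics has $\ind+\nul\geq1$, then $i)$ holds. Suppose none does. By Lemma \ref{lemmidpoint} $iii)$, the compact set
\[
\Theta=\{(x,z)\in E\times Z: F(x,z)=c,\ dF(x,z)=0\}
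\]
consists of non-degenerate local minima of $F$, so it is finite. Choose a smooth function $b\geq0$ with compact support in $X\times Z$ such that $b>0$ on $\Theta$ and $F>c$ on $\supp b\setminus\Theta$. Put $\tilde F=F+b$ and $\tilde f=\min_z\tilde F$. Then
\[
\{\tilde F<c\}=\{F<c\},\qquad\{\tilde F\leq c\}=\{F\leq c\}\setminus\Theta,
\]
and $\tilde F=F$ near $\{\tilde F\leq c\}$.

The first identity gives $\{\tilde f<c\}=\{f<c\}$. By continuity, $\tilde f=c$ on $\partial U\supset E$, so the second gives $\{\tilde f\leq c\}=\{f\leq c\}$. By compactness, for each $\eta>0$ there is then $\delta>0$ with $\{f\leq c+\delta\}\subset\{\tilde f<c+\eta\}$. Since $\tilde f\geq f$, it follows that $S(\tilde f)=c$. Thus $\tilde F$ is admissible and defines the same sets $U$ and $E$ as $F$.

At a point of $E$, the minimisers of $\tilde F$ correspond exactly to the minimising geodesics that are not free boundary. Apply Lemma \ref{lemessential} to $\tilde F$. As in the proof of Theorem C, we obtain $x\in E$ and a stationary system at $x$ of index at most one, made of at most two geodesics, none of them free boundary. This is a stable pair. By Corollary \ref{corindependent} applied to $\tilde F$, all non-zero covectors $\nu_\gamma$ at $x$ are proportional. Hence $ii)$ holds.
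\end{proof}

\section{The width of the boundary of a disc}\label{sectiondiscs}

Let $\Gamma=\partial\Omega$, where $\Omega$ is a totally convex disc, and let $T$ be the positive unit tangent field of $\Gamma$. We keep the notation $F$, $f$, $E$ and $c=\cS(\Gamma)$ of the last proof. A geodesic joining two boundary points either lies in $\Gamma$ or meets $\Gamma$ only at its ends \cite[Section 1.6]{AMS}. Two minimising geodesics leaving a point in different directions can meet again only at a common end point.

Near the arc $x\in\cA$ from $p$ to $q$, we use as coordinates the displacements $s$ of $p$ and $t$ of $q$ in the direction of $T$. For a minimising geodesic $\gamma$ from $p$ to $q$,
\[
\nu_\gamma=A_\gamma\,ds+B_\gamma\,dt,\qquad A_\gamma=-\langle\gamma'(0),T\rangle,\qquad B_\gamma=\langle\gamma'(a),T\rangle .
\]
Two different such geodesics do not cross. The one nearer to the arc $x$ has the smaller $A$ and the larger $B$, so
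\begin{equation}\label{eqorder}
(A_\gamma-A_{\tilde\gamma})(B_\gamma-B_{\tilde\gamma})<0\qquad\text{for }\gamma\neq\tilde\gamma .
\end{equation}

Suppose $\gamma_1$, $\gamma_2$ violate the second part of $(\dagger)$, and write $\nu_i$, $A_i$, $B_i$ for their data. If the non-zero covectors $\nu_1$, $\nu_2$ were proportional, the sign conditions in $(\dagger)$ would make the factor negative, and the geodesics would be simultaneously stationary. Together with \eqref{eqorder}, this shows that after relabelling
\begin{equation}\label{eqbad}
\nu_1,\nu_2\text{ are linearly independent},\qquad A_1\leq0\leq A_2,\qquad B_2\leq0\leq B_1 .
\end{equation}

\begin{prop}\label{propdagger}
Every point of $E$ satisfies $(\dagger)$.
\end{prop}

\begin{proof}
The index bound was established in the proof of Theorem A. Suppose \eqref{eqbad} occurs at $x\in E$. By Corollary \ref{corindependent}, a free boundary minimising geodesic $\gamma_0$ joins $p$ and $q$. Comparing $\gamma_1$ and $\gamma_2$ with $\gamma_0$ in \eqref{eqorder}, we see that all inequalities in \eqref{eqbad} are strict. Hence
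\[
\{\nu_1\geq0,\ \nu_2\geq0\}=\{|B_2/A_2|\,t\leq s\leq|B_1/A_1|\,t\},
\]
and the two slopes are positive and different. Replace $(s,t)$ by $(-s,-t)$ if necessary. Apart from its vertex, this sector then lies in some $K=\{\kappa_1t<s<\kappa_2t\}$ with $0<\kappa_1<\kappa_2$. Since $f\leq c+\min(\nu_1,\nu_2)+O(s^2+t^2)$, Lemma \ref{lemsector} applies. Let $y_j=(s_j,t_j)$ be the points it provides, with extremities $p_j$, $q_j$, and let $\sigma_j$ be a minimising geodesic from $p_j$ to $q_j$.

The point $p_j$ is a local minimum of the distance from $q_j$ to $\Gamma$. Therefore $\sigma_j$ is orthogonal to $\Gamma$ at $p_j$, and its interior contains no focal point of the piece of $\Gamma$ near $p_j$.

Let $\eta_s$ be the inward normal geodesic issuing from the point near $p$ with coordinate $s$. By transversality, for small $s$ it first returns to $\Gamma$ near $q$, at a point with coordinate $t(s)$ depending smoothly on $s$. We have $\eta_0=\gamma_0$, $\eta_{s_j}=\sigma_j$ and $t(s_j)=t_j$, so $t'(0)\geq1/\kappa_2>0$. The normal Jacobi field $\partial_s\eta_s$ along $\gamma_0$ thus has boundary value $\pm(T(p),t'(0)T(q))$. The vectors $T(p)$ and $T(q)$ point to opposite sides of $\gamma_0$, so this field changes sign. For large $j$, the field $\partial_s\eta_s$ along $\sigma_j$ changes sign too. This gives an interior focal point on $\sigma_j$, a contradiction.
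\end{proof}

Now let $x\in\cA$ be an arc whose extremities $p\neq q$ form a critical pair. Let $\cT_-$ be the set of arcs contained in $x$, and $\cT_+$ the set of arcs containing $x$. Each $\cT_\pm$ is a closed triangle with a vertex at $x$ and the opposite side in $\cA_\pm$. Near $x$,
\[
\cT_-=\{s\geq0\geq t\},\qquad\cT_+=\{s\leq0\leq t\}.
\]

\begin{lemm}\label{lemtriangle}
If $f|_{\cT_\pm}$ has a local minimum at $y\notin\cA_\pm$, then the extremities of $y$ are joined by a stable free boundary minimising geodesic.
\end{lemm}

\begin{proof}
Passing to complementary arcs, it suffices to treat $\cT_-$. If $y$ is an interior point, the assertion follows from the first and second variation formulas.

Suppose $y$ lies on an open side, say with extremities $p$ and $q'$, where $q'$ is interior to the arc $x$. Since $\{p,q\}$ is critical, some minimising geodesic $\gamma$ from $p$ to $q$ has $\langle\gamma'(0),T\rangle\geq0$. Let $\sigma$ be minimising from $p$ to $q'$, and suppose $\langle\sigma'(0),T\rangle\leq0$. If $\sigma'(0)=\gamma'(0)$, both geodesics are normal to $\Gamma$ at $p$ and end at the same point. Otherwise $\sigma$ starts on the side of $\gamma$ away from $q'$ and must meet $\gamma$ again. Both cases contradict $q'\neq q$. Hence $\langle\sigma'(0),T\rangle>0$, and moving $p$ into the arc decreases $f$. So $y$ is not a local minimum. The other open side is symmetric.

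Finally, suppose $y=x$. Every minimising geodesic from $p$ to $q$ then has $A_\gamma\geq0\geq B_\gamma$. A convex combination of the $\nu_\gamma$ vanishes, so one of these geodesics is free boundary. If it were unstable, the first eigenfunction of its index form would give a nowhere vanishing normal field $Y$ with $Q_\gamma(Y)<0$ \cite[Lemma 4.2]{AMS}. One of $\pm Y$ moves the extremities into $\cT_-$ while decreasing the length, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
The pair in Theorem A was found in $E$, so $a)$ follows from Proposition \ref{propdagger}.

We turn to $b)$. A free boundary minimising geodesic shorter than $c$ gives a smaller positive critical value. Conversely, assume that no stable one is shorter than $c$, and let $x$ be critical as above.

Every component of $\cT_\pm\cap\{f<c\}$ meets $\cA_\pm$. Indeed, $f$ attains its minimum over the closure of the component at a point of the component. By Lemma \ref{lemtriangle} and our assumption, this point lies in $\cA_\pm$. Since no sweepout lies in $\{f<c\}$, we deduce that no connected subset of $\{f<c\}$ meets both $\cT_-$ and $\cT_+$. In particular $f(x)\geq c$.

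Suppose $f(x)=c$ and $(\dagger)$ fails. If some free boundary minimising geodesic has index greater than one, then $x$ is a strict local maximum, and a small punctured disc about $x$ is a connected set of the excluded kind. Otherwise \eqref{eqbad} holds, and then $\nu_1(1,-1)<0$ and $\nu_2(-1,1)<0$. Near $x$, the set $\{f\geq c\}$ is therefore contained in a closed sector of angle less than $\pi$ that contains neither of the directions $\pm(1,-1)$. The complement of this sector in a small disc is again a connected set of the excluded kind. This contradiction completes the proof.
\end{proof}

\section{The number of critical pairs}\label{sectionnumber}

Let $N^m$ be connected. We use $\Z_2$ coefficients, and \v Cech cohomology for compact sets. Let $w\in H^1(\cP\setminus\Delta)$ be the class of the double cover by ordered pairs. The following fact is classical.

\begin{lemm}\label{lemheight}
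The class $w^m$ is non-zero on some compact subset of $\cP\setminus\Delta$.
\end{lemm}

\begin{proof}
Let $B\subset N$ be a closed coordinate ball with centre $o$, and put $N'=N\setminus\operatorname{int}B$. Define $\rho:N'\to B$ to equal $y\mapsto-y$ on $\partial B$, to move radially to $o$ across a collar of $\partial B$, and to equal $o$ elsewhere. Then $\rho(y)\neq y$ for all $y$.

Identifying antipodal points of $\partial B$ turns $N'$ into $N\#\mathbb{RP}^m$ and $B$ into $\mathbb{RP}^m$. The map $y\mapsto\{\rho(y),y\}$ descends to $N\#\mathbb{RP}^m$. The double cover it induces is trivial over $N'$, and its sheets are exchanged by the identification. It is therefore the pull-back of $S^m\to\mathbb{RP}^m$ under the map induced by $\rho$, which has degree one modulo two. Hence $w^m$ pulls back to a non-zero class.
\end{proof}

The pair $(\cP,\Delta)$ is triangulable and $\cP\setminus\Delta$ is a $2m$-manifold. For $m\leq k\leq2m$, let $\alpha_k\in H_k(\cP,\Delta)$ be the Lefschetz dual of $w^{2m-k}$. Let $\Pi_k$ consist of the maps $\Phi:\Sigma\to\cP$, with $\dim\Sigma\leq k$, such that $\alpha_k\in\Phi_*H_k(\Sigma,\Sigma_0)$ for some subcomplex $\Sigma_0\subset\Phi^{-1}(\Delta)$. This is a $k$-parameter class.

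For compact $C\subset\cP\setminus\Delta$, duality identifies the restriction $H^{2m-k}(\cP\setminus\Delta)\to H^{2m-k}(C)$ with the map $H_k(\cP,\Delta)\to H_k(\cP,\cP\setminus C)$; see \cite[Section 6.2]{Spa}. The exact sequence of the triple $(\cP,\cP\setminus C,\Delta)$ then shows that
\begin{equation}\label{eqdual}
C\text{ meets every member of }\Pi_k\iff w^{2m-k}|_C\neq0 .
\end{equation}

\begin{proof}[Proof of Theorem D]
By \eqref{eqdual}, for $t>0$ we have $\cS_k(N)\geq t$ if and only if $w^{2m-k}\neq0$ on $\{\cD\geq t\}$. Together with Lemma \ref{lemheight}, this gives the displayed relations in the theorem. By Theorem C, each $\cS_k(N)$ is a critical value.

Suppose $\cS_k(N)=\cS_{k+1}(N)=c$ and there are only finitely many critical pairs at level $c$. Let $O$ be a union of small open balls about them, with disjoint closures, and put $C=\{\cD\geq c\}\setminus O$. The class $w$ vanishes on $\overline O$. If $w^{2m-k-1}$ vanished on $C$, the product $w^{2m-k}$ would vanish on $C\cup\overline O\supset\{\cD\geq c\}$, which it does not. By \eqref{eqdual}, $C$ meets every member of $\Pi_{k+1}$. Theorem \ref{thmlocal} then gives a critical pair at level $c$ outside $O$, a contradiction.
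\end{proof}

\section{Examples}\label{sectionexamples}

\begin{exam}\label{examcircles}
Each possibility in Theorem A can be the only one. For convex plane curves, $\cS$ is the classical width \cite[Corollary 1.4]{AMS}, and $ii)$ never occurs because geodesics are unique. The width of a non-circular ellipse is realised only by the minor axis, which has index one.

Next, take a smooth convex curve that contains the two segments $[-2,2]\times\{\pm1\}$. Its width is $2$, attained only in the vertical direction. A free boundary segment of length $2$ is therefore vertical, and the curvature of the curve vanishes at its ends. It has index zero and nullity one.

Finally, the caps of prolate ellipsoids in \cite[Example 4]{AMS} contain no free boundary minimising geodesic, so only $ii)$ holds for them.
\end{exam}

\begin{exam}\label{examtori}
The bounds in Theorem C are sharp for every $k$. Let $\Lambda\subset\R^k$ be a lattice such that no point of $\R^k$ has more than $k+1$ nearest lattice points. The lattice $A_k^*$, whose Voronoi cells are permutohedra, has this property \cite{CS}. Take $N=M=\R^k/\Lambda$, and let $\Pi$ consist of the maps $y\in N\mapsto\{p(y),q(y)\}$ with $p,q:N\to N$ continuous and $q-p$ homotopic to the identity. As in the proof of Corollary \ref{corspheres}, this is a $k$-parameter class. Since $q-p$ is onto, $\cS(\Pi)=\diam(N)$.

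At a diametral pair, the minimising geodesics are given by vectors $w_0,\dots,w_r\in\R^k$ of equal length, with $r\leq k$. If some $v\neq0$ had $\langle w_i,v\rangle\geq0$ for all $i$, moving one point in the direction $v$ would increase the distance. Thus the origin is interior to the convex hull of the $w_i$, and $r=k$. The only stationary system consists of all $k+1$ geodesics. Their first variations span a space of dimension $k$, so the index is at least $k$.
\end{exam}

\begin{exam}\label{examlower}
We construct a circle $\Gamma$ whose two-parameter width $\cS_2(\Gamma)=\diam(\Gamma)$ is realised by exactly one stationary system, namely a free boundary geodesic with $\ind=1$ and $\nul=0$.

Let $\Lambda\subset\R^2\times\{0\}\subset\R^3$ be the equilateral triangular lattice. Consider the point at height one above the centre of one of its triangles. Let $w_0,w_1,w_2$ be the vectors to this point from the three vertices, and let $R$ be their common length. They are linearly independent, so there are $\xi,\eta\in\R^3$ with
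\[
(\langle w_i,\xi\rangle)_i=(0,\tfrac12,-\tfrac12),\qquad(\langle w_i,\eta\rangle)_i=(0,\tfrac12,\tfrac12).
\]
For small $\theta\neq0$, the point $w_0+\theta\xi$ lies in the open $R$-neighbourhood of $\Lambda$, which is connected and symmetric about the origin. Hence there is a smooth curve $\delta:\R\to\R^3$ such that
\[
\delta(\theta+\pi)=-\delta(\theta),\qquad\delta(\theta)=w_0+\theta\xi\ \text{ near }0,\qquad\dist(\delta(\theta),\Lambda)<R\ \text{ for }\theta\notin\pi\Z .
\]
Choose a smooth $\pi$-periodic map $e:\R\to\R^3$ with $e(\theta)=\theta\eta/2$ near $0$, and put $u=e-\delta/2$. Let $M=\R^2\times(\R^3/\Lambda)$, with the flat metric of the second factor multiplied by $\varepsilon^2$, and let $\Gamma(\theta)=(\cos\theta,\sin\theta,u(\theta))$.

Every pair in $\Gamma$ has parameters $\tau-\sigma$ and $\pi+\tau+\sigma$ with $|\sigma|\leq\pi/2$. The values $(\sigma,\tau)$ and $(-\sigma,\tau+\pi)$ give the same pair. We have
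\[
\cD^2=4\cos^2\sigma+\varepsilon^2\big(R^2+h(\sigma,\tau)\big),
\]
where $h=\dist(u(\pi+\tau+\sigma)-u(\tau-\sigma),\Lambda)^2-R^2$. By construction, $h(0,\tau)<0$ for $\tau\notin\pi\Z$, and near the origin
\[
h=|\tau\xi+\sigma\eta|^2+\min\{0,\ \sigma+\tau,\ \sigma-\tau\}.
\]
Near the origin, this gives $h\leq0$ where $|\tau|\geq2|\sigma|$, and $h=O(\sigma^2)$ elsewhere. By compactness, $h\leq C\sigma^2$ everywhere for some constant $C$. For small $\varepsilon$, the diameter is therefore attained only at the pair $\sigma=\tau=0$.

Three minimising geodesics join this pair. Their first variations are $0$ and positive multiples of $d\sigma+d\tau$ and $d\sigma-d\tau$. So the only stationary system is the first geodesic alone. Since $M$ is flat, its index and nullity are those of the quadratic form $-4\sigma^2+\varepsilon^2|\tau\xi+\sigma\eta|^2$. For small $\varepsilon$, this form is non-degenerate of index one.
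\end{exam}

\begin{thebibliography}{99}

\bibitem{AMM} L. Ambrozio, I. Miranda and R. Montezuma, \textit{Ambient geometry via min-max widths of embedded circles}, arXiv:2607.12979.

\bibitem{AMS} L. Ambrozio, R. Montezuma and R. Santos, \textit{The width of embedded circles}, arXiv:2307.12939.

\bibitem{BDDR} L. Barbet, M. Dambrine, A. Daniilidis and L. Rifford, \textit{Sard theorems for Lipschitz functions and applications in optimization}, Israel J. Math. 212 (2016), 757--790.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \textit{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem{GR} V. Gershkovich and H. Rubinstein, \textit{Morse theory for Min-type functions}, Asian J. Math. 1 (1997), 696--715.

\bibitem{GP} N. Ghoussoub and D. Preiss, \textit{A general mountain pass principle for locating and classifying critical points}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6 (1989), 321--330.

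\bibitem{GS} K. Grove and K. Shiohama, \textit{A generalized sphere theorem}, Ann. of Math. 106 (1977), 201--211.

\bibitem{Hof} H. Hofer, \textit{A geometric description of the neighbourhood of a critical point given by the mountain-pass theorem}, J. London Math. Soc. 31 (1985), 566--570.

\bibitem{Kui} N. H. Kuiper, \textit{Double normals of convex bodies}, Israel J. Math. 2 (1964), 71--80.

\bibitem{LS} A. C. Lazer and S. Solimini, \textit{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type}, Nonlinear Anal. 12 (1988), 761--775.

\bibitem{Mil} J. Milnor, \textit{Morse theory}, Princeton University Press, 1963.

\bibitem{MR} R. Montezuma and I. Ribeiro, \textit{The min-max width of spheres associated to the distance function}, arXiv:2503.12477.

\bibitem{MR2} R. Montezuma and I. Ribeiro, \textit{Diastolic inequalities for the distance function min-max width of spheres}, arXiv:2611.05315.

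\bibitem{PS} P. Pucci and J. Serrin, \textit{The structure of the critical set in the mountain pass theorem}, Trans. Amer. Math. Soc. 299 (1987), 115--132.

\bibitem{Spa} E. H. Spanier, \textit{Algebraic topology}, McGraw-Hill, 1966.

\bibitem{TW} F. Takens and J. White, \textit{Morse theory of double normals of immersions}, Indiana Univ. Math. J. 21 (1971), 11--17.

\end{thebibliography}

\end{document}
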